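\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\m{\mathbf m}
\newcommand\D{\mathcal D}
\newcommand\T{\mathcal T}
\newcommand\HH{\mathcal H}
\newcommand\Sy{\mathcal S}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Ranks of mapping tori with reducible monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Souto's theorem on the rank of mapping tori of large powers of a pseudo-Anosov map is extended to all pure mapping classes. It is deduced from a lower bound for the rank of a graph of groups containing large cyclic covers of fibred relatively hyperbolic groups. The bound is uniform in the remaining vertex groups. It also applies to non-fibred 3-manifolds and to a class of reducible automorphisms of free groups.
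\end{abstract}

\section*{Introduction}

Souto \cite{Souto} showed that if $\phi$ is a pseudo-Anosov homeomorphism of a closed orientable surface of genus $g$, then the fundamental group of the mapping torus $M_{\phi^m}$ has rank $2g+1$ for all large $m$. Here the rank of a group is the least size of a generating set, and $2g+1$ is the obvious upper bound. Biringer \cite{Biringer} obtained the same value for all but finitely many $\epsilon$-thick hyperbolic bundles of given genus. Biringer and Souto \cite{BS} obtained it for monodromies with large translation distance in the curve complex.

Dowdall and Taylor \cite{DT} extended Souto's theorem to hyperbolic extensions with torsion-free kernel that have the Scott--Swarup property, meaning that finitely generated subgroups of infinite index in the kernel are quasiconvex. This covers atoroidal fully irreducible automorphisms of free groups.

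\smallskip
These results leave open what happens for reducible monodromy. The arguments of \cite{Souto} and \cite{DT} shorten a generating set until part of it generates a finite index subgroup of the fibre, and then count that part. In the reducible case the fibre has distorted subgroups of infinite index. These can be carried around the circle and used again, at no cost in generators.

The conclusion can indeed fail. If $\phi$ interchanges two disjoint one-holed tori, then $\pi_1M_{\phi^m}$ has rank at most $2g-1$ for all odd $m$. Dowdall and Taylor give a similar example for free groups to show that the Scott--Swarup property cannot be dropped. We prove that for surfaces periodic behaviour is the only obstruction.

\smallskip
Call a homeomorphism of a compact orientable surface \emph{pure} if it is isotopic to a product $\tau\phi_1\cdots\phi_s$, $s\ge0$, of the following form. The $\phi_y$ are supported on disjoint essential subsurfaces and are pseudo-Anosov on them, and $\tau$ is a product of powers of Dehn twists about disjoint curves outside these subsurfaces. This is the Nielsen--Thurston normal form without permutations or non-trivial periodic pieces. Every mapping class has a pure power \cite{Ivanov}.

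\begin{theorem}[Corollary~\ref{cor:pure}]\label{thm:A}
Let $\phi$ be a pure homeomorphism of a compact connected orientable surface $S$ with $\chi(S)<0$. Then
\[
\rank\pi_1M_{\phi^m}=\rank\pi_1S+1
\]
for all sufficiently large $m$. If $S$ is closed of genus $g$, then the rank and the Heegaard genus of $M_{\phi^m}$ both equal $2g+1$.
\end{theorem}

As in Souto's theorem, homology gives this whenever $\phi^m$ acts trivially on $H_1(S;\Z/p)$ for some prime $p$, and the content lies in the other exponents. For example, split a surface of genus $4$ into two halves of genus $2$. Let $\phi$ be pseudo-Anosov on both, with characteristic polynomial $x^4-x^3+x^2-x+1$ on the homology of each. For large $m$ prime to $10$ the rank is $9$, although $H_1(M_{\phi^m})\cong\Z$.

The method does not require the whole manifold to fibre.

\begin{theorem}[Corollary~\ref{cor:manifold}]\label{thm:B}
For $1\le y\le s$ let $Y_y$ be a compact orientable surface with non-empty boundary, and let $\phi_y$ be a homeomorphism of $Y_y$ that fixes the boundary pointwise and is freely isotopic to a pseudo-Anosov map. For every $b\ge2$ there is $N$ with the following property.

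Let $M$ be a compact connected 3-manifold whose interior contains disjoint copies of the $Y_y\times S^1$ with $\pi_1$-injective boundary tori. Let $M'$ be obtained by cutting along each $Y_y\times\{\mathrm{pt}\}$ and regluing by $\phi_y^{m_y}$, where all $m_y>N$. If $\pi_1M$ maps onto $(\Z/q)^b$ for some $q>N$, in particular if $b_1(M)\ge b$, then $\rank\pi_1M'\ge b$.
\end{theorem}

For instance, take two hyperbolic bundles whose fibres have genus $g_1$, $g_2$ and connected boundary, and glue large cyclic covers of them along their boundary tori. The resulting group has rank $2g_1+2g_2$ or $2g_1+2g_2+1$. How large the covers must be does not depend on the gluing map.

\begin{theorem}[Corollary~\ref{cor:free}]\label{thm:C}
Suppose that $\phi\in\mathrm{Out}(F_n)$ preserves a free splitting of $F_n$ and acts trivially on its quotient graph. Suppose that on each vertex group $\phi$ is either unipotent on homology, or atoroidal and fully irreducible. Then $F_n\rtimes_{\phi^m}\Z$ has rank $n+1$ for all sufficiently large $m$.
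\end{theorem}

The example of Dowdall and Taylor, taken from \cite{BrinkSplit}, is an automorphism $\phi$ of $A*\langle a_1,a_2\rangle$ with $\phi(A)=A$, $\phi(a_1)=a_2$ and $\phi(a_2)\in Aa_1A$. The rank drops for all odd powers. If $\phi|_A$ is atoroidal and fully irreducible, Theorem~\ref{thm:C} shows that it is maximal for all large even powers.

\smallskip
All three results follow from Theorem~\ref{thm:main}, which is proved in three steps.
\begin{enumerate}
\item[(A)] We factor a generating set through graphs of groups, called carriers. Their vertex groups over an irreducible piece lie in the fibre, and their edge groups are cyclic. A carrier therefore does not see the monodromy of these pieces, and it maps to the homology of the \emph{untwisted} group, in which the pieces are replaced by products.
\item[(B)] We show that a carrier can be simplified, at a bounded cost in size, until one of its vertex groups has finite index in the fibre of some piece.
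\item[(C)] We then stop tracking that piece and continue with the others. The maps from (A), taken at these successive moments, form a triangular system. This adds up the contributions of the pieces without assigning any generator to a particular piece.
\end{enumerate}

Step (B) uses the Nielsen method of Kapovich and Weidmann \cite{KW}. Our carriers are a variant of the carrier graphs of groups of Weidmann and Weller \cite{WW}. Also from \cite{WW} is the scheme of folding until a combination theorem applies and bounding the process by K\"onig's lemma. Their finiteness theorem requires Noetherian peripheral subgroups and local relative quasiconvexity, which are not available here, so we prove the statements we need. The combination argument is of the type introduced by Mart\'inez-Pedroza \cite{MP}.

Section~1 fixes the setting. Section~2 introduces carriers and their maps to homology, and Section~3 contains the combination theorem. The main theorem and its applications are proved in Section~4. Section~5 states what remains open.

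\section{Preliminaries}

\subsection{Coned-off Cayley graphs}

Let $Q$ be a finitely generated torsion-free group that is hyperbolic relative to a finite family $(P_e)$ of infinite subgroups. Fix a finite generating set, with word length $|\cdot|$ and word metric $d_Q$. The graph $\hat Q$ is the Cayley graph together with a \emph{cone vertex} for each coset $aP_e$, joined by an edge of length one to every element of the coset. We use three standard facts.

\begin{enumerate}
\item[(R1)] The graph $\hat Q$ is hyperbolic and fine \cite{Bowditch,Hruska}. In particular, if two neighbours $z,z'$ of a cone vertex $o$ are joined by a path of length at most $\theta$ that misses $o$, then $d_Q(z,z')$ is bounded in terms of $\theta$.
\item[(R2)] No non-trivial element fixes two cone vertices \cite[Prop.~2.36]{Osin06}. The action on $\hat Q$ is acylindrical \cite[Prop.~5.2]{Osin16}: for every $\epsilon$ there are $R,n_0$ such that, given two points at distance at least $R$, at most $n_0$ elements move both by at most $\epsilon$.
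\item[(R3)] Let $B\le Q$ be relatively quasiconvex and $\ell\ge0$. There is $\sigma_0$ with the following property. If cone vertices $o,o'$ each have a neighbour within $d_Q$-distance $\ell$ of $B$, then all non-cone vertices of any geodesic $[o,o']$ are within $d_Q$-distance $\sigma_0$ of $B$.
\end{enumerate}

To see (R3), extend the geodesic to the two neighbours and read it as a path in Osin's relative Cayley graph. It is a uniform quasigeodesic without backtracking, and its endpoints are $\ell$-close to $B$. Now compare it with a geodesic between points of $B$, using \cite[Thm.~3.23]{Osin06}.

The next lemma is the usual statement about large angles, cf.\ \cite{Dahmani}. Hyperbolicity is always meant in the sense of $\delta$-slim triangles, with $\delta\ge1$ an integer.

\begin{lemma}\label{lem:angle}
Let $\alpha$ be a concatenation of non-degenerate geodesic edge paths in a $\delta$-hyperbolic graph. Suppose that at each junction $o$, the two neighbours of $o$ on $\alpha$ are not joined by a path of length at most $10\delta$ that misses $o$. Then $\alpha$ is a geodesic.
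\end{lemma}

\begin{proof}
By induction it suffices to treat $\alpha=[a,o]\cup[o,b]$. If this is not a geodesic, then a geodesic $[a,b]$ misses $o$. Let $a'\in[a,o]$ be the vertex at distance $\min\{\delta+1,d(o,a)\}$ from $o$, and define $b'$ likewise. Then $a'$ is joined to $[o,b]\cup[a,b]$ by a path of length at most $\delta$ missing $o$, and symmetrically for $b'$. If one of these paths ends on the other segment of $\alpha$, we obtain a forbidden path of length at most $4\delta$. Otherwise both end on $[a,b]$, at points at most $4\delta+2$ apart, and we obtain one of length at most $8\delta+2$.
\end{proof}

\subsection{Nielsen methods}

Let a group $\Gamma$ act by isometries on a $\delta$-hyperbolic space $X$. Assume that $X$ is strongly geodesic in the sense of \cite[Def.~3.4]{KW}, which provides geodesics between points of $X\cup\partial X$. Fine hyperbolic graphs have this property, see \cite[Section~8]{Bowditch}. For a non-trivial subgroup $U$ with limit set $\Lambda U$ put
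\[
E(U)=\{x\in X\mid d(x,gx)\le100\delta\text{ for some }g\in U\setminus\{1\}\},
\]
and let $X(U)$ be the closure of $\mathrm{Conv}(\mathrm{Conv}(\Lambda U\cup E(U)))$. Here $\mathrm{Conv}$ denotes the union of all geodesics between points of a set.

\begin{theorem}[Kapovich--Weidmann {\cite[Thm.~2.4]{KW}}]\label{thm:KW}
There is $\kappa=\kappa(k,\delta)$ such that the following holds. Let $U_1,\dots,U_r$ be non-trivial subgroups and $g_1,\dots,g_p$ elements of $\Gamma$, with $1\le r+p\le k$. Suppose that the natural map $U_1*\dots*U_r*F_p\to\Gamma$ is not injective. Allow the moves that conjugate one $U_i$, or multiply one $g_j$ on both sides, by elements of the subgroup generated by the other entries. After finitely many moves one of the following holds:
\begin{enumerate}
\item $d(X(U_i),X(U_j))\le\kappa$ for some $i\ne j$.
\item $d(X(U_i),g_jX(U_i))\le\kappa$ for some $i,j$.
\item $d(x,g_jx)\le\kappa$ for some $j$ and some $x\in X$.
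\end{enumerate}
\end{theorem}

\subsection{Blocks and gluings}

\begin{definition}
A \emph{block} is a torsion-free group $Q$ with an epimorphism $h\colon Q\to\Z$ and a non-empty finite family of subgroups $P_e=C_e\times\langle t_e\rangle$. We call $h$ the \emph{height}, and write $K=\ker h$ and $Q(m)=h^{-1}(m\Z)$. We require that $h(t_e)=1$, that $C_e\le K$ is trivial or infinite cyclic, and that the following hold:
\begin{enumerate}
\item[(B1)] $K$ is finitely generated and not virtually abelian, and $Q$ is hyperbolic relative to $(P_e)$.
\item[(B2)] Every finitely generated subgroup of infinite index in $K$ is relatively quasiconvex in $Q$.
\item[(B3)] For $m\ge1$, every action of $Q(m)$ on a tree without inversions and with cyclic or trivial edge stabilizers has a fixed vertex.
\end{enumerate}
We always use a generating set of $Q$ on which $|h|\le1$.
\end{definition}

\begin{example}\label{ex:surface}
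Let $Y$ and $\phi$ be as in Theorem~\ref{thm:B}. Let $Q$ be the fundamental group of the mapping torus, and let the $P_e$ come from its boundary tori, with $t_e$ the orbit of a boundary point. The interior of the mapping torus is hyperbolic of finite volume \cite{Thurston}, which gives (B1). Finitely generated subgroups of infinite index in the fibre are geometrically finite \cite{SS,Canary} and hence relatively quasiconvex \cite{Hruska}. Finally (B3) holds because a hyperbolic 3-manifold of finite volume has no essential sphere, disc or annulus.
\end{example}

\begin{example}\label{ex:free}
Let $Q$ be the mapping torus of an atoroidal fully irreducible automorphism of a non-abelian free group. It is hyperbolic \cite{BrinkHyp}. Let $(t_e)$ be any non-empty finite family of pairwise non-conjugate elements of height one, and put $C_e=1$. The $\langle t_e\rangle$ are maximal cyclic and pairwise non-conjugate, so $Q$ is hyperbolic relative to them \cite[Thm.~7.11]{Bowditch}. Property (B2) follows from Mitra's theorem \cite{Mitra}, as undistorted subgroups are relatively quasiconvex \cite{Hruska}. For (B3) see \cite[Section~3]{DT}.
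\end{example}

\begin{definition}
Fix blocks $Q_1,\dots,Q_s$. A \emph{gluing} consists of the following data:
\begin{enumerate}
\item A finite connected bipartite graph. The vertices of one colour are $1,\dots,s$ and are called \emph{active}. The edges at $y$ are indexed by the peripheral subgroups $P_e$ of $Q_y$. The other vertices are called \emph{passive}.
\item An arbitrary group $R_v$ for each passive vertex $v$, and a monomorphism $C_e\times\Z\to R_v$ for each edge $e$ at $v$.
\end{enumerate}
For positive integers $\m=(m_1,\dots,m_s)$, place $Q_y(m_y)$ at the vertex $y$, with edge maps $(c,j)\mapsto c\,t_e^{jm_y}$. The fundamental group of this graph of groups is denoted by $\Gamma_\m$. The \emph{untwisted group} $\Gamma_0$ is obtained by placing $K_y\times\Z$ at $y$ instead, with the inclusions as edge maps.
\end{definition}

From now on the blocks and an integer $k\ge1$ are fixed. \emph{All constants may depend on these, but never on the gluing or on $\m$.} We write $\Gamma=\Gamma_\m$ and assume that $\Gamma$ is generated by $k$ elements.

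\subsection{The associated hyperbolic graph}

Let $\D$ be a proper subset of $\{1,\dots,s\}$. In the Bass--Serre tree of $\Gamma$, collapse every edge incident to an active vertex whose type lies in $\D$. Call the resulting tree $\T=\T_\D$. Its vertices of type $y\notin\D$ are called \emph{inner} and all others \emph{outer}. Every edge joins an inner vertex to an outer vertex. Edge stabilizers are abelian, so a non-abelian subgroup of $\Gamma$ fixes at most one vertex of $\T$.

For $y\notin\D$, the graph $\Gamma\times_{Q_y(m_y)}\hat Q_y$ consists of copies of $\hat Q_y$, one for each inner vertex of type $y$. We call them \emph{sheets}. As $h(t_e)=1$, the group $Q_y(m_y)$ acts transitively on $Q_y/P_e$, with stabilizer $C_e\times\langle t_e^{m_y}\rangle$. So the cone vertices of a sheet correspond equivariantly to the edges of $\T$ at its inner vertex. Identify each cone vertex with the outer endpoint of its edge.

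The result is a connected $\Gamma$-graph $X$. Any two distinct sheets are separated by an outer vertex. Hence the sheets are convex, and $X$ is fine and $\delta$-hyperbolic for a constant $\delta$.

The vertices of $X$ that are not outer are called \emph{ordinary}. The group $Q_y$ acts on the right on the ordinary vertices of each sheet of type $y$. This action is simply transitive and commutes with $\Gamma$. For an ordinary vertex $x$, the map $a\mapsto xa$ identifies $\hat Q_y$ with the sheet of $x$, and we put $d_Q(x,xa)=|a|$.

If $g\in\Gamma$ preserves the sheet of $x$, define $g^x$ by $gx=xg^x$. Then $g\mapsto g^x$ is an isomorphism from the stabilizer of the sheet onto $Q_y(m_y)$, and $g^{xa}=a^{-1}g^xa$. The only use of the size of $m_y$ will be the implication
\begin{equation}\label{eq:short}
|g^x|<m_y\quad\Longrightarrow\quad g^x\in K_y.
\end{equation}

\begin{lemma}\label{lem:hull}
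For every $\sigma$ there is $\sigma'$ such that the following holds. If a non-trivial subgroup $U\le\Gamma$ preserves a non-empty $\sigma$-quasiconvex set $Z$ of vertices of $X$, then $X(U)$ lies in the $\sigma'$-neighbourhood of $Z$.
\end{lemma}

\begin{proof}
Every point of $\Lambda U$ is a limit of points of $Z$. It therefore suffices to bound $d(x,Z)$ for vertices $x$ with $d(x,gx)\le101\delta$, where $1\ne g\in U$. Take $R>8\delta$ and $n_0$ from (R2) for $\epsilon=4\delta$ and all blocks.

Let $\alpha$ be a shortest path from $x$ to $Z$. Let $\alpha'$ be the subsegment of points at distance more than $101\delta n_0+2\delta$ from $x$ and more than $\sigma+2\delta$ from $Z$. For $1\le j\le n_0$, the quadrilateral spanned by $\alpha$ and $g^j\alpha$ is $2\delta$-slim, so each point of $\alpha'$ is within $2\delta$ of $g^j\alpha$. Comparing distances to $Z$ shows that $g^j$ moves each point of $\alpha'$ by at most $4\delta$.

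Suppose that $\alpha'$ changes sheet at a vertex $o$ that is more than $4\delta$ from both of its ends. Then $o$ separates these ends and also their images under $g$. So $g\alpha'$ passes through $o$, and comparing distances to $Z$ gives $go=o$. If there were two such vertices, then $g$ would fix two cone vertices of one sheet, contrary to (R2).

Thus, if $\alpha'$ is longer than a suitable constant, it has a subsegment of length $R$ in a single sheet. The element $g$ preserves this sheet. Otherwise a vertex separating the sheet from its image would be within $4\delta$ of both ends of the subsegment. Blocks are torsion-free, so $1,g,\dots,g^{n_0}$ are distinct. This contradicts (R2).
\end{proof}

\section{Carriers}

\subsection{Carriers and systems}

We use two operations on a group $L$ acting on a tree $T$, see \cite{BF,Dunwoody}. First, if a normal subgroup is generated by elements that fix vertices, then the quotient of $T$ by it is a tree, whose stabilizers are the images of the old ones. Second, two edges $[v,w]$ and $[v,w']$ may be identified equivariantly, provided that $v$ is not in the orbit of $w$ or $w'$. This \emph{fold} yields an $L$-tree. The image of $w$ has stabilizer $\langle L_w,g\rangle$ if $w'=gw$, and $\langle L_w,L_{w'}\rangle$ if $w$ and $w'$ lie in different orbits.

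\begin{definition}
A \emph{precarrier} over $\T$ consists of the following data:
\begin{enumerate}
\item A group $L$ acting on a tree $T$ with finite quotient, and a homomorphism $\nu\colon L\to\Gamma$.
\item A $\nu$-equivariant map $\iota\colon T\to\T$ sending vertices to vertices and edges to edges. Vertices and edges of $T$ inherit their types from $\T$. We require that $T$ has an outer vertex.
\item For each inner vertex $w$ of type $y$, an orbit $O_w$ of $\nu(L_w)$ on the ordinary vertices of the sheet of $\iota(w)$. We require that $O_{gw}=\nu(g)O_w$ for all $g\in L$, and that
\[
B_w:=\{\nu(g)^x\mid g\in L_w\}\le K_y\qquad(x\in O_w).
\]
\end{enumerate}
It is a \emph{carrier} if the following hold:
\begin{enumerate}
\item[(C1)] $\nu$ is injective on every vertex stabilizer.
\item[(C2)] $\iota$ is injective on the set of edges at every inner vertex.
\end{enumerate}
An inner vertex $w$ of type $y$ is \emph{full} if $B_w$ has finite index in $K_y$.
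\end{definition}

Note that $O_w=xB_w$ and that $B_w$ does not depend on the choice of $x\in O_w$. Injectivity of $\iota$ at outer vertices is not required.

The stabilizer of an edge of $\T$ of type $e$ is canonically isomorphic to $C_e\times\Z$, since this group is abelian. For an edge $\varepsilon$ of $T$ of type $e$, the group $\nu(L_\varepsilon)$ has height zero. It thus corresponds to a subgroup $E_\varepsilon\le C_e$.

\begin{definition}
A precarrier has \emph{size at most $\ell$} if the following hold:
\begin{enumerate}
\item $T$ has at most $\ell$ orbits of edges.
\item Every $B_w$ is generated by elements of length at most $\ell$.
\item For every edge $[w,u]$ with $w$ inner, $\iota(u)$ has a neighbour in the sheet of $\iota(w)$ within $d_Q$-distance $\ell$ of $O_w$.
\end{enumerate}
\end{definition}

In a carrier of size at most $\ell$, condition (C2) gives $E_\varepsilon=C_e\cap a^{-1}B_wa$ for some $a$ with $|a|\le\ell$, where $w$ is the inner endpoint of $\varepsilon$. So the groups $B_w$ and $E_\varepsilon$ range over finite sets that depend only on $\ell$.

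\begin{lemma}[Tightening]\label{lem:tight}
Every precarrier of size at most $\ell$ can be turned into a carrier of size at most $\ell$ by the two operations above. The groups $B_w$ are unchanged, and each $E_\varepsilon$ is contained in the group of the image of $\varepsilon$.
\end{lemma}

\begin{proof}
Divide by the normal subgroup generated by the kernels of $\nu$ on the vertex stabilizers. This yields (C1). If two edges at an inner vertex have the same image in $\T$, fold them and restore (C1). This changes neither the groups $B_w$ nor the sets $O_w$. It either reduces the number of edge orbits or strictly enlarges some $E_\varepsilon$. As the $C_e$ are cyclic, the process terminates.
\end{proof}

\begin{definition}
A \emph{system} over $\T$ is an epimorphism
\[
\nu\colon L=L_1*\dots*L_r*F(f_1,\dots,f_p)\to\Gamma,\qquad r+p\le k,
\]
together with the structure of a carrier on each $(L_i,\nu|_{L_i})$, with tree $T_i$. It has size at most $\ell$ if all these carriers do. A subgroup of $L$ is \emph{elliptic} if it is trivial or conjugate into a vertex stabilizer of some $T_i$.

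A \emph{quotient} of a system is a system $\nu'\colon L'\to\Gamma$, possibly for a larger set $\D$, with an epimorphism $L\to L'$ that commutes with the maps to $\Gamma$ and takes elliptic subgroups to elliptic subgroups.
\end{definition}

Folding and tightening send vertex stabilizers into vertex stabilizers, as this definition requires.

\subsection{Maps to the untwisted homology}

Fix $q\ge1$ and put $\HH=H_1(\Gamma_0;\Z/q)$. Write $[a]\in\HH$ for the class of an element $a$ of a vertex group of $\Gamma_0$. Let $W_y\le\HH$ be the image of $K_y$, and put $W_\D=\sum_{y\in\D}W_y$.

An outer vertex group $\Pi$ of $\T_\D$ is the fundamental group of a subgraph of groups whose active vertices lie in $\D$. Define $\mu\colon\Pi\to\HH/W_\D$ as follows:
\begin{itemize}
\item An element $a$ of a passive vertex group goes to $[a]$.
\item An element $a\in Q_y(m_y)$ goes to $h(a)/m_y$ times the class of $(1,1)\in K_y\times\Z$.
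\item A stable letter goes to the class of the corresponding stable letter of $\Gamma_0$.
\end{itemize}
These prescriptions agree on edge groups, because $[C_e]\le W_y$ for each edge $e$ at $y$. The target is abelian, so $\mu$ extends unambiguously to all outer vertex stabilizers by conjugation. For $\D=\{1,\dots,s\}$ the same formulae define an epimorphism
\begin{equation}\label{eq:mu}
\mu_\infty\colon\Gamma\to\HH/(W_1+\dots+W_s)
\end{equation}
that kills every $K_y$.

\begin{lemma}\label{lem:homology}
For every system over $\T_\D$ there is a homomorphism $\lambda\colon L\to\HH/W_\D$ such that the following hold:
\begin{enumerate}
\item $\lambda(L_w)$ is the image of $B_w$ for every inner vertex $w$.
\item $\lambda$ kills every elliptic subgroup that $\nu$ maps onto a finite index subgroup of a conjugate of some $K_y$ with $y\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the stabilizer of an outer vertex put $\lambda=\mu\circ\nu$. On the stabilizer of an inner vertex $w$ put $\lambda(g)=[\nu(g)^x]$, where $x\in O_w$. These definitions are invariant under conjugation in $L_i$.

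Let $g$ fix an edge of type $e$, and let $c\in C_e$ be the corresponding element. The first definition gives $[c]$. The second gives $[aca^{-1}]$ for some $a\in Q_y$. Write $a=bt_e^j$ with $b\in K_y$. Then $aca^{-1}=bcb^{-1}$, so this class is also $[c]$. As the target is abelian, the definitions extend to $L_i$. Send the $f_j$ to zero. This proves (1).

A subgroup as in (2) has non-abelian image in $\Gamma$. This image fixes only one vertex of $\T_\D$, namely the outer vertex into which the relevant vertex of type $y$ was collapsed. So, up to conjugacy, the subgroup fixes an outer vertex of some $T_i$ lying over this vertex. There $\mu$ kills it.
\end{proof}

In general $\lambda$ does not factor through $\nu$.

\section{Combination theorem}

\subsection{Injective carriers}

A \emph{pair} in a carrier consists of distinct inner vertices $w,w'$ that have a common neighbour and satisfy $\iota(w)=\iota(w')$. Its \emph{gap} is $d_Q(O_w,O_{w'})$.

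\begin{proposition}\label{prop:comb}
For every $\ell$ there are $\gamma(\ell)$ and $\sigma(\ell)$ such that the following holds. Suppose that a carrier of size at most $\ell$ has no full vertex and no pair of gap at most $\gamma(\ell)$. Then $\nu$ is injective, and the set $Z\subset X$ of images of outer vertices of $T$ is $\sigma(\ell)$-quasiconvex.
\end{proposition}

\begin{proof}
By (B2) the groups $B_w$ are relatively quasiconvex. They come from a finite list, so (R3) holds for all of them with one constant $\sigma_0=\sigma_0(\ell)$. Let $\theta'$ be the bound given by (R1) for $\theta=10\delta$, and put $\gamma(\ell)=\theta'+2\sigma_0$.

Let $u_0,w_1,u_1,\dots,w_n,u_n$ be a geodesic in $T$ between distinct outer vertices, and put $o_i=\iota(u_i)$. By (C2), $o_{i-1}$ and $o_i$ are distinct cone vertices of the sheet of $\iota(w_i)$. Join them by a geodesic $\alpha_i$. By (R3), its ordinary vertices are within $d_Q$-distance $\sigma_0$ of $O_{w_i}$.

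Let $z$ and $z'$ be the neighbours of $o_i$ on $\alpha_i$ and $\alpha_{i+1}$. Suppose that they are joined by a path of length at most $10\delta$ that misses $o_i$. Then they lie in the same sheet, and the path can be taken in that sheet. So $d_Q(z,z')\le\theta'$, and $w_i,w_{i+1}$ is a pair of gap at most $\gamma(\ell)$. This was excluded. By Lemma~\ref{lem:angle}, $\alpha_1\cdots\alpha_n$ is a geodesic.

In particular $o_0\ne o_n$, so $\iota$ is injective on outer vertices. The kernel of $\nu$ therefore fixes every outer vertex, and it is trivial by (C1).

Every inner vertex $w$ has an edge, and $L_w$ acts transitively on $O_w$. Hence each point of $O_w$ is within $\ell+1$ of $Z$. The geodesic just constructed thus lies within $\sigma_0+\ell+2$ of $Z$, and we may take $\sigma(\ell)=\sigma_0+\ell+2+\delta$.
\end{proof}

\subsection{Merging free factors}

\begin{proposition}\label{prop:merge}
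For every $\ell$ there is $\ell'$ such that the following holds. Suppose that a system of size at most $\ell$ has no full vertex and no pair of gap at most $\gamma(\ell)$. Then it has a quotient over the same tree $\T$, of size at most $\ell'$, for which $r+2p$ is smaller.
\end{proposition}

\begin{proof}
If some $L_i$ is trivial, delete it. Otherwise, by Proposition~\ref{prop:comb}, each $U_i=\nu(L_i)$ is a non-trivial isomorphic copy of $L_i$ and preserves a $\sigma(\ell)$-quasiconvex set $Z_i$.

We claim that $\nu$ is not injective. Replace the vertices with stabilizer $L_i$ in the tree of the free product decomposition by copies of $T_i$. This gives an $L$-tree with cyclic or trivial edge stabilizers. Let $y\notin\D$. If $\nu$ were an isomorphism, then by (B3) a conjugate of $Q_y(m_y)$ would fix a vertex of some $T_i$. The only vertex of $\T$ fixed by this non-abelian group is inner, so the vertex of $T_i$ would be inner too. But the stabilizer of an inner vertex of $T_i$ has height zero. This proves the claim.

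Apply Theorem~\ref{thm:KW} to the $U_i$ and the elements $\nu(f_j)$. Each move lifts to a change of the free product decomposition of $L$. When $L_i$ is conjugated by $g$, we translate $\iota$ and the sets $O_w$ of its carrier by $\nu(g)$. This changes neither the size nor the elliptic subgroups. Every point of $X$ is within distance $2$ of an outer vertex. So by Lemma~\ref{lem:hull} we may assume that one of the following holds, for some $\kappa'$ depending only on $\ell$:
\begin{enumerate}
\item $d(Z_i,Z_j)\le\kappa'$ for some $i\ne j$.
\item $d(Z_i,\nu(f_j)Z_i)\le\kappa'$ for some $i,j$.
\item $d(o,\nu(f_j)o)\le\kappa'$ for some $j$ and some outer vertex $o$.
\end{enumerate}
In case (3), add a trivial factor $L_i$ acting on a single vertex over $o$, and treat the result as case (2).

We now have outer vertices $u\in T_i$ and $u'$, where $u'\in T_j$ in case (1) and $u'\in T_i$ in case (2). We also have a non-degenerate edge path in $X$ of length at most $\kappa'+2$. It runs from $\iota(u)$ to $\iota(u')$ in case (1), and to $\nu(f_j)\iota(u')$ in case (2).

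Cut this path at the outer vertices it visits. Each resulting segment lies in one sheet, and its interior vertices are ordinary. Form a simplicial interval with an outer vertex for each visit and an inner vertex $w$ for each segment. Let $O_w$ consist of one ordinary vertex of that segment. The interval comes with a map to $\T$.

In case (1), join $u$ to $u'$ by this interval and extend equivariantly under $L_i*L_j$. In case (2), join $u$ to $f_ju'$ and extend equivariantly under $L_i*\langle f_j\rangle$. The new edges and vertices have trivial stabilizers. We obtain a precarrier of size at most $2\ell+\kappa'+2$, which we tighten by Lemma~\ref{lem:tight}.

In the three cases $(r,p)$ becomes $(r-1,p)$, $(r,p-1)$ and $(r+1,p-1)$ respectively. So $r+2p$ decreases and $r+p$ does not increase.
\end{proof}

\section{Folds and applications}

\subsection{Folds}

For a system $\Sy$ over $\T_\D$, let $n_1$ be the total number of edge orbits of the trees $T_i$. Let $n_2$ be the number of those with $E_\varepsilon=1$, and let $n_3$ be the sum of the indices $[C_e:E_\varepsilon]$ over the remaining ones. The \emph{complexity} of $\Sy$ is
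\[
c(\Sy)=(s-|\D|,\ r+2p,\ n_1,\ n_2,\ n_3)\in\N^5,
\]
ordered lexicographically. On systems of size at most $\ell$ it takes values in a finite set that depends only on $\ell$.

\begin{lemma}\label{lem:fold}
Suppose that a system of size at most $\ell$ has a pair of type $y$ with gap at most $\gamma<m_y$. Then it has a quotient of size at most $\ell+2\gamma$ and of smaller complexity.
\end{lemma}

\begin{proof}
Let $w,w'$ be the pair and $u$ their common neighbour. Choose $x\in O_w$ and $xa\in O_{w'}$ with $|a|\le\gamma$. The edges $[u,w]$ and $[u,w']$ have the same image in $\T$. Fold them, and let $\bar w$ be the image of $w$.

If $w$ and $w'$ lie in different orbits, put $B_{\bar w}=\langle B_w,aB_{w'}a^{-1}\rangle$, which lies in $K_y$. If they lie in the same orbit, choose $g$ with $gw=w'$ and $\nu(g)x=xa$. This is possible because $L_{w'}$ acts transitively on $O_{w'}$. Then $\nu(g)^x=a$, so $a\in K_y$ by \eqref{eq:short}, and we put $B_{\bar w}=\langle B_w,a\rangle$.

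In both cases $B_{\bar w}$ is the image of the stabilizer of $\bar w$ under $g\mapsto\nu(g)^x$. Put $O_{\bar w}=xB_{\bar w}$ and extend equivariantly. The sets $O_w$ and $O_{w'}$ lie within $d_Q$-distance $\gamma$ of $O_{\bar w}$, and every edge at $\bar w$ is a translate of the image of an edge at $w$ or $w'$. So we have a precarrier of size at most $\ell+2\gamma$. Tighten it.

If $n_1$ has not decreased, then the two folded edges were in the same orbit, say $[u,w']=g_0[u,w]$ with $g_0\in L_u$. By (C1), $\nu(g_0)$ was not in the image of the stabilizer of $[u,w]$, but it is in that of the folded edge. Thus one of the groups $E_\varepsilon$ has strictly increased and none has decreased. Hence $(n_2,n_3)$ has decreased.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $y\notin\D$, and suppose that $\D\cup\{y\}\ne\{1,\dots,s\}$. Every system over $\T_\D$ of size at most $\ell$ has a quotient over $\T_{\D\cup\{y\}}$ of size at most $\ell$.
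\end{lemma}

\begin{proof}
In each $T_i$ collapse all edges at inner vertices of type $y$. The maps $\iota$ descend, and the other inner vertices are unaffected. Now tighten.
\end{proof}

\subsection{The rank inequality}

\begin{theorem}\label{thm:main}
Let $Q_1,\dots,Q_s$ be blocks and $k\ge1$. There is $N$ such that the following holds for every gluing and every $\m$ with all $m_y>N$. If $\Gamma_\m$ is generated by $k$ elements, then
\[
|H_1(\Gamma_0;\Z/q)|\le N\,q^k\qquad\text{for all }q\ge1.
\]
\end{theorem}

\begin{proof}
\emph{Choice of $N$.} Put $\ell_0=1$. Given $\ell_j$, choose $\ell_{j+1}$ to be at least $\ell_j+2\gamma(\ell_j)$ and at least the constant of Proposition~\ref{prop:merge} for $\ell_j$. Let $\mathcal C_j\subset\N^5$ be a finite set containing the complexities of all systems of size at most $\ell_j$.

The sequences $c_0>c_1>\dots>c_j$ with $c_i\in\mathcal C_i$ form a finitely branching tree. It has no infinite branch, since $\N^5$ is well ordered. By K\"onig's lemma there is $J$ such that no such sequence has a term $c_J$. Let $D$ bound the indices of the finitely many finite index subgroups of the $K_y$ that are generated by elements of length at most $\ell_J$. Put $N=\max\{\ell_J,D^s\}$.

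\smallskip
\emph{The folding sequence.} Let $F$ be free of rank $k$. An epimorphism $F\to\Gamma$ is a system $\Sy_0$ over $\T_\emptyset$ with $r=0$. Suppose that $\Sy_j$ has been constructed, with size at most $\ell_j$ and $j<J$. Apply the first of the following rules that is applicable.
\begin{enumerate}
\item If there is a full vertex $w$, of type $y$, \emph{record} it. If $\D\cup\{y\}=\{1,\dots,s\}$, stop. Otherwise apply Lemma~\ref{lem:absorb}.
\item If there is a pair of gap at most $\gamma(\ell_j)$, apply Lemma~\ref{lem:fold}. This is allowed because $\gamma(\ell_j)\le\ell_J\le N$.
\item Apply Proposition~\ref{prop:merge}.
\end{enumerate}
Unless we stop, this gives a quotient $\Sy_{j+1}$ of size at most $\ell_{j+1}$ and of smaller complexity. By the choice of $J$ the process stops. By then exactly one vertex of each type has been recorded. Renumber the blocks so that this happens in the order $1,\dots,s$.

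\smallskip
\emph{Counting.} Put $V_y=W_1+\dots+W_y$ and $V_0=0$. Consider the moment at which the vertex $w$ of type $y$ is recorded, so that $\D=\{1,\dots,y-1\}$. Let $H_y\le F$ be the preimage of $L_w$ under the epimorphism $F\to L$. Let
\[
\lambda_y\colon F\to L\to\HH/V_{y-1}
\]
be given by Lemma~\ref{lem:homology}. Since $[K_y:B_w]\le D$, the group $\lambda_y(H_y)$ has index at most $D$ in $V_y/V_{y-1}$.

For $i<y$ the image of $H_i$ in $L$ is elliptic, because all steps are quotients of systems. Its image in $\Gamma$ has finite index in a conjugate of $K_i$. Hence $\lambda_y(H_i)=0$ by Lemma~\ref{lem:homology}(2).

Let $A=H_1(F;\Z/q)$. Let $A_y\le A$ be generated by the images of $H_1,\dots,H_y$, and put $A_0=0$. The map $\lambda_y$ factors through $A$ and kills $A_{y-1}$. Therefore
\[
|A_y/A_{y-1}|\ge|\lambda_y(H_y)|\ge D^{-1}\,|V_y/V_{y-1}|.
\]
The composite of $F\to\Gamma$ with the epimorphism \eqref{eq:mu} kills all $H_y$, so $|A/A_s|\ge|\HH/V_s|$. Multiplying these inequalities gives $q^k=|A|\ge D^{-s}|\HH|$.
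\end{proof}

\subsection{Applications}

We use Theorem~\ref{thm:main} with $k=b-1$, in the following form: if all $m_y>N$ and $\Gamma_0$ maps onto $(\Z/q)^b$ for some $q>N$, then $\rank\Gamma_\m\ge b$.

\begin{corollary}\label{cor:manifold}
Theorem~\ref{thm:B} holds.
\end{corollary}

\begin{proof}
Take the blocks of Example~\ref{ex:surface}. Take as passive vertex groups the fundamental groups of the components of the complement of the $Y_y\times S^1$ in $M$. This is a gluing with $\Gamma_0=\pi_1M$ and $\Gamma_\m=\pi_1M'$.
\end{proof}

\begin{corollary}\label{cor:pure}
Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
Put $b=\rank\pi_1S+1=b_1(S)+1$, which is an upper bound for the rank. If $S$ is closed and $\phi$ is pseudo-Anosov, the claim is Souto's theorem. Otherwise write $\phi=\tau\phi_1\cdots\phi_s$, where the supports $Y_y$ have non-empty boundary and lie in the interior of $S$.

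Let $M$ be the mapping torus of $\tau^m$. As $\tau^m$ acts trivially on $H_1(S;\Z/m)$, we have $H_1(M;\Z/m)\cong(\Z/m)^b$. This settles the case $s=0$. For $s\ge1$, the manifold $M_{\phi^m}$ is obtained from $M$ as in Theorem~\ref{thm:B}, with all $m_y=m$. The constant $N$ does not depend on $M$, so the theorem applies with $q=m$ as soon as $m>N$.

Finally, a bundle with closed fibre of genus $g$ has a Heegaard splitting of genus $2g+1$, and the Heegaard genus is at least the rank.
\end{proof}

\begin{corollary}\label{cor:free}
Theorem~\ref{thm:C} holds.
\end{corollary}

\begin{proof}
Let $G=F_n\rtimes_\phi\Z$, and let $G(m)\cong F_n\rtimes_{\phi^m}\Z$ be the preimage of $m\Z$. Clearly $\rank G(m)\le n+1$.

By hypothesis $G$ splits over the quotient graph of the free splitting. The vertex groups are of the form $A_v\rtimes\Z$, and each edge group is generated by an element of height one. If $\beta$ is the first Betti number of the graph, then $n=\beta+\sum_v\rank A_v$. Call $v$ active if $\phi$ is not unipotent on $H_1(A_v)$. In that case $A_v$ is non-abelian and $\phi$ is atoroidal and fully irreducible on it.

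Let $v$ be active. For each conjugacy class of generators of incident edge groups, attach a new edge at $v$ leading to a new vertex, both carrying the corresponding cyclic group. Reattach the old edges of that class to the new vertex. If $v$ has no edges, attach one such new edge for any element of height one. The active vertex groups are now blocks as in Example~\ref{ex:free}.

All edge groups contain elements of height one, so $G(m)$ splits over the same graph. Collapsing the edges between non-active vertices exhibits $G(m)$ as $\Gamma_\m$ with all $m_y=m$, for a gluing that depends on $m$.

Put $q=m/\gcd(m,n!)$. Then $q$ divides $\binom mi$ for $1\le i\le n$. Consider a non-active vertex group $A_v\rtimes\langle t\rangle$, and let $\psi$ be the action of $t$ on $H_1(A_v)$. As $(\psi-1)^n=0$, we have
\[
1+\psi+\dots+\psi^{m-1}=\sum_{i=1}^n\binom mi(\psi-1)^{i-1}\equiv0\pmod q,
\]
and hence $\psi^m\equiv1\pmod q$. So $A_v\rtimes\langle t^m\rangle$ maps onto $H_1(A_v;\Z/q)\oplus\Z/q$, and the $m$-th power of every element of height one goes to $(0,1)$. At an active vertex the untwisted group $A_v\times\Z$ has the analogous map.

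These maps agree on edge groups once the summands $\Z/q$ are identified. Sending the $\beta$ stable letters to further basis vectors, we see that $\Gamma_0$ maps onto $(\Z/q)^{n+1}$. Since $q\ge m/n!$, Theorem~\ref{thm:main} gives $\rank G(m)\ge n+1$ for large $m$. If no vertex is active, then $\Gamma_0=G(m)$ and the conclusion is immediate.
\end{proof}

\section{Nested strata}

Theorem~\ref{thm:A} covers every pure mapping class, but Theorem~\ref{thm:C} does not cover every rotationless automorphism of a free group. The pseudo-Anosov pieces of a surface lie side by side and meet the rest of the surface in curves. An exponential stratum of a free group automorphism can instead run over lower strata, and this leads to non-cyclic groups $C_e$. We used that the $C_e$ are cyclic to make folding terminate, and that they commute with the $t_e$ in Lemma~\ref{lem:homology}. We do not know whether $F_n\rtimes_{\phi^m}\Z$ has rank $n+1$ for every rotationless $\phi$ and all large $m$.

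The constant $N$ depends on the blocks, and no estimate for it is given. Also, unlike the arguments of \cite{Souto} and \cite{DT}, the counting in Theorem~\ref{thm:main} does not classify minimal generating sets up to Nielsen equivalence.

\end{document}
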